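\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}[section]
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:}}{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof: }}{\hfill$\blacksquare$\end{trivlist}}
\def\Re{\mathop{\rm Re}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{Generalised calibrations from spinors, by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}\noindent
Gmeiner and Witt showed that the even and odd forms built from two unit spinors obey the calibration inequality of generalised geometry, and they characterised equality by a spinor equation. We deduce this from a one--line identity, by induction on the dimension of the plane. The proof needs no normal form for $2$--forms, no determinants and no structure theory of pure spinors. We also determine exactly when the bound is attained, which corrects the last clause of their theorem.

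\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Gmeiner and Witt~\cite[Theorem 3.6]{gw} by which pairs of spinors produce calibrations in generalised geometry.

A calibration in the sense of Harvey and Lawson~\cite{hl} is a form whose restriction to every oriented plane is at most the volume form. Dadok and Harvey~\cite{dh} obtained such forms by squaring spinors. In Hitchin's generalised geometry~\cite{hi}, the metric $g$ is accompanied by a $2$--form $B$, and a plane $L$ carries a $2$--form $F$ of its own. The pair $(L,F)$ is encoded in a form $\tau_{L,F}$ of mixed degree, and the calibration inequality for an even or odd form $\rho$ becomes
\[
\langle\rho,\tau_{L,F}\rangle\leq\|\tau_{L,F}\|_{\mc G}.
\]
Its right hand side is the Dirac--Born--Infeld energy density of a D--brane. The theorem in question (Theorem~\ref{main} below) has two parts.
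\begin{itemize}
\item For unit spinors $\Psi_L$ and $\Psi_R$, the forms $e^B\wedge\Re[\Psi_L\otimes\Psi_R]^{ev,od}$ satisfy this inequality.
\item Equality holds exactly when Clifford multiplication by the normalisation of $e^{-B}\wedge\tau_{L,F}$ takes $\Psi_R$ to the charge conjugate of $\Psi_L$, up to an explicit phase.
\end{itemize}

Like the earlier proofs, ours ends with the Cauchy--Schwarz inequality. The substance lies in showing that the normalised form acts isometrically on spinors, and two methods for this are known to us.

The first is computational. In~\cite{gw}, the $2$--form $F-B$ is put into orthogonal normal form on $L$, the norm of $\tau_{L,F}$ is evaluated as a determinant, and $e^{F-B}$ is compared with the Clifford exponential of an arctangent, following~\cite{bkop}. Koerber~\cite{ko} and Martucci and Smyth~\cite{ms}, who had obtained the bound for string backgrounds, take the corresponding identity from the theory of $\kappa$--symmetry, for which see~\cite{aps}. Kawai and Yamamoto~\cite{ky} treat special cases by direct calculation with forms. The general computation can be shortened by multiplying out the $2\times2$ blocks, but it still rests on the spectral theorem for skew forms.

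The second method is structural. One shows that $\tau_{L,F}$ is a pure spinor, that a pure spinor is determined up to scale by its annihilator, and that $O(n)$ acts transitively on the maximally isotropic subspaces of $\R^{n,n}$; see~\cite{ch} and~\cite[Section 1]{abm}.

We replace both methods by the Leibniz rule. If $\nu$ is a decomposable form and $X$ a vector with $X\llcorner\nu=0$, then
\[
X\cdot(e^F\wedge\nu)=e^F\wedge(X-X\llcorner F)\wedge\nu.
\]
So multiplying by a unit vector tangent to the plane gives a form of the same shape for a plane of one dimension less. This changes no norms, either of forms or of spinors. After $\dim L$ steps the plane is a point, where there is nothing to prove.

The conclusion of this induction (Lemma~\ref{key}) is classical and belongs to the theory of Lipschitz and Chevalley~\cite{ch},~\cite{hm}. The step itself has two precedents. It is a spinorial counterpart of splitting a reflection off an isometry, as in Wall's parametrisation of the orthogonal group~\cite{wa},~\cite{mp}. It is also a T--duality along the brane, which is known to lower the dimension and to act on spinors by Clifford multiplication~\cite{has},~\cite{ks},~\cite[Section 5]{gw}. Our contribution is the observation that iterating this step proves the theorem.

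One clause of~\cite[Theorem 3.6]{gw} needs correcting. It asserts that the bound is always attained by some pair, and this is false for general chiral unit spinors. We give counterexamples and prove a necessary and sufficient condition (Proposition~\ref{attain}). The condition holds for the generalised $SU(m)$--, $G_2$-- and $Spin(7)$--structures to which the theorem is applied in~\cite{gw}.

Section~\ref{setup} fixes the notation. Section~\ref{planes} contains the whole proof of the inequality and of the equality criterion. Section~\ref{existence} deals with attainment, and Section~\ref{submanifolds} passes to manifolds.

\section{Generalised geometry}\label{setup}

The conventions are those of~\cite{gw}. Let $(T,g)$ be an oriented Euclidean vector space of dimension $n\geq1$, identified with its dual. An oriented orthonormal basis $e_1,\ldots,e_n$ gives an orthonormal basis $\{e_I\}$ of $\Lambda^*T^*$ and the volume form $\varpi_g=e_1\wedge\ldots\wedge e_n$.

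\subsection{Forms and spinors}

We identify $\Lambda^*T^*$ with the Clifford algebra of $T$, so that
\[
X\cdot\alpha=X\wedge\alpha-X\llcorner\alpha,\qquad X\cdot X=-|X|^2\qquad(X\in T).
\]
The group $Pin(T)$ consists of the products of unit vectors, and $Spin(T)$ is its even part. For a $p$--form we put $\widehat\alpha=(-1)^{p(p+1)/2}\alpha$. This operation reverses wedge products, and $\widehat{e_I}$ is the Clifford inverse of $e_I$.

Let $\Delta$ be the complex spin module. It carries a hermitian product $q$, conjugate--linear in the first argument, for which unit vectors act unitarily. Unit vectors also act isometrically on forms, since any of them can be taken as $e_1$, which permutes the $e_I$ up to sign. Hence
\begin{equation}\label{isom}
|u\cdot\alpha|=|\alpha|,\qquad|u\cdot\Psi|=|\Psi|\qquad\big(u\in Pin(T),\ \alpha\in\Lambda^*T^*,\ \Psi\in\Delta\big).
\end{equation}
For $n=2m$ we have $\Delta=\Delta_+\oplus\Delta_-$, and the elements of the two summands are called {\em chiral}. For $n=2m+1$ every spinor counts as chiral. The module and the labels $\pm$ are chosen so that $\varpi_g$ acts by the scalar
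\begin{equation}\label{vol}
\pm(-1)^{m(m+1)/2}i^m\ \mbox{ on }\Delta_\pm\ \ (n=2m),\qquad(-1)^{m(m+1)/2}i^{m+1}\ \ (n=2m+1).
\end{equation}
Charge conjugation $\mc A$ is a conjugate--linear isometry of $\Delta$ which commutes with vectors up to a fixed sign. Two spinors determine the complex form
\[
[\Psi_L\otimes\Psi_R]=\sum_Iq\big(\mc A(\Psi_L),e_I\cdot\Psi_R\big)\,e_I.
\]
Equivalently, for every real form $\alpha$,
\begin{equation}\label{fierz}
g\big([\Psi_L\otimes\Psi_R],\alpha\big)=q\big(\mc A(\Psi_L),\alpha\cdot\Psi_R\big).
\end{equation}

\subsection{Generalised metrics and isotropic pairs}

Spinors of $T\oplus T^*$ are identified with forms by means of $\varpi_g$. Their pairing is defined by taking the top degree part, $\langle\alpha,\beta\rangle\varpi_g=[\alpha\wedge\widehat\beta]^n$. A {\em generalised metric} $\mc G$ is given by $g$ and some $B\in\Lambda^2T^*$, and its norm is $\|\tau\|_{\mc G}=|e^{-B}\wedge\tau|$. Since $\widehat{e^{-B}}=e^{B}$ commutes with all forms under $\wedge$,
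\begin{equation}\label{binv}
\langle e^B\wedge\alpha,\beta\rangle=\langle\alpha,e^{-B}\wedge\beta\rangle.
\end{equation}

\begin{definition}
An {\em isotropic pair} $(L,F)$ is an oriented subspace $L\subset T$ together with $F\in\Lambda^2L^*$, extended by zero on $L^\perp$. If $\varpi_L$ is the volume form of $L$, we set
\[
\tau_{L,F}=e^F\wedge\widehat{\star\varpi_L},\qquad u_{L,F}=\frac{e^{-B}\wedge\tau_{L,F}}{\|\tau_{L,F}\|_{\mc G}}.
\]
The pair is {\em calibrated} by $\rho$ if $\langle\rho,\tau_{L,F}\rangle=\|\tau_{L,F}\|_{\mc G}$.
\end{definition}

Both orientations are allowed for every $L$, an orientation of the zero subspace being a sign. We call a form {\em decomposable} if it is a real multiple of a wedge product of $1$--forms, possibly the empty product. Thus $\widehat{\star\varpi_L}$ is a non--zero decomposable form of degree $n-\dim L$. In particular $\tau_{L,F}\neq0$, and it pairs to zero with every form of parity opposite to $\dim L$.

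\section{Generalised calibrations}

\subsection{The inequality and its equality case}\label{planes}

\begin{lem}\label{key}
Let $F\in\Lambda^2T^*$ and let $\nu\in\Lambda^lT^*$ be decomposable. Then $\sigma=e^F\wedge\nu$ is a real multiple of an element of $Pin(T)$. If $\sigma\neq0$, then $\sigma/|\sigma|\in Pin(T)$.
\end{lem}

\begin{prf}
We use downward induction on $l$. For $l=n$, the form $\sigma=\nu$ is a multiple of $e_1\cdot\ldots\cdot e_n$. For $l<n$, choose a unit vector $X$ orthogonal to the factors of $\nu$. As $X\llcorner\nu=0$ and $X\llcorner e^F=(X\llcorner F)\wedge e^F$,
\begin{equation}\label{step}
X\cdot\sigma=e^F\wedge(X-X\llcorner F)\wedge\nu.
\end{equation}
The induction hypothesis applies to this form, and $\sigma=-X\cdot(X\cdot\sigma)$. Finally, $Pin(T)$ contains $-1$, and its elements have norm $1$ by~(\ref{isom}).
\end{prf}

\begin{thm}\label{main}
Let $\Psi_L,\Psi_R\in\Delta$ be unit spinors and $\rho^{ev,od}=e^B\wedge\Re[\Psi_L\otimes\Psi_R]^{ev,od}$. Then every isotropic pair satisfies
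\[
\langle\rho^{ev,od},\tau_{L,F}\rangle\leq\|\tau_{L,F}\|_{\mc G}.
\]
Let $k=\dim L$. The form of parity opposite to $k$ pairs to zero with $\tau_{L,F}$. The form of the same parity as $k$ calibrates $(L,F)$ if and only if
\begin{equation}\label{crit}
\mc A(\Psi_L)=\varpi_g\cdot u_{L,F}\cdot\Psi_R.
\end{equation}
For $n=2m$ and $\Psi_R\in\Delta_\pm$, this condition reads
\[
\mc A(\Psi_L)=\pm(-1)^{m(m+1)/2+k}\,i^m\,u_{L,F}\cdot\Psi_R,
\]
and for $n=2m+1$ it reads
\[
\mc A(\Psi_L)=(-1)^{m(m+1)/2}\,i^{m+1}\,u_{L,F}\cdot\Psi_R.
\]
\end{thm}

\begin{prf}
We first note that
\begin{equation}\label{pair}
\langle\alpha,\beta\rangle=g(\alpha,\varpi_g\cdot\beta).
\end{equation}
Indeed, for $\alpha=e_I$ and $\beta=e_J$ both sides vanish unless $I$ and $J$ are complementary. In that case $e_I\cdot e_J^{-1}=e_I\wedge\widehat{e_J}=\epsilon\varpi_g$ with $\epsilon=\pm1$, and both sides equal $\epsilon$.

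Put $\sigma=e^{-B}\wedge\tau_{L,F}=e^{F-B}\wedge\widehat{\star\varpi_L}$, so that $|\sigma|=\|\tau_{L,F}\|_{\mc G}$ and $u_{L,F}=\sigma/|\sigma|$. By Lemma~\ref{key} and~(\ref{isom}), $\Phi=\varpi_g\cdot u_{L,F}\cdot\Psi_R$ is a unit spinor. Applying~(\ref{binv}), (\ref{pair}) and~(\ref{fierz}) in turn gives
\begin{align*}
\langle\rho^{ev}+\rho^{od},\tau_{L,F}\rangle
&=\Re g\big([\Psi_L\otimes\Psi_R],\varpi_g\cdot\sigma\big)\\
&=|\sigma|\,\Re q\big(\mc A(\Psi_L),\Phi\big)\\
&=\|\tau_{L,F}\|_{\mc G}\Big(1-\tfrac12\big|\mc A(\Psi_L)-\Phi\big|^2\Big).
\end{align*}
Only the summand of the parity of $k$ contributes on the left. This proves the inequality and the criterion~(\ref{crit}).

The volume form is central for odd $n$, while $\varpi_g\cdot u_{L,F}=(-1)^ku_{L,F}\cdot\varpi_g$ for even $n$. The last two formulae therefore follow from~(\ref{vol}).
\end{prf}

\begin{rmk}
The proof does not need the value of $\|\tau_{L,F}\|_{\mc G}$, but the same induction supplies it. Let $b=(g+B)_{|L}-F$, take a unit vector $X\in L$, and put $\xi=b(X,\cdot)\in L^*$ and $L'=\ker\xi$. Equations~(\ref{step}) and~(\ref{isom}) give
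\[
\|\tau_{L,F}\|_{\mc G}=|\xi|\,\|\tau_{L',F_{|L'}}\|_{\mc G}.
\]
On the other hand, $b(X,X)=1$ and $b(X,L')=0$, and $X$ has distance $1/|\xi|$ from $L'$. Hence $\det b=|\xi|^2\det b_{|L'}$, with determinants taken in orthonormal bases. Norm and determinant both equal $1$ for $L=0$, so $\|\tau_{L,F}\|_{\mc G}=\sqrt{\det b}$. This is the Dirac--Born--Infeld density.
\end{rmk}

\subsection{Existence of calibrated pairs}\label{existence}

In~\cite[Definition 3.3]{gw}, a {\em calibration} must satisfy the inequality and also calibrate at least one pair. The last clause of~\cite[Theorem 3.6]{gw} claims this for all chiral unit spinors, on the ground that any two are related by the volume form of a subspace. That is not so. The correct statement is the following.

\begin{prp}\label{attain}
The form $\rho^{ev}$ (respectively $\rho^{od}$) of Theorem~\ref{main} calibrates some pair if and only if $\mc A(\Psi_L)=w\cdot\Psi_R$ for an even (respectively odd) element $w\in Pin(T)$.
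\end{prp}

\begin{prf}
The element $\varpi_g\cdot u_{L,F}$ of $Pin(T)$ has the parity of $\dim L$. By~(\ref{crit}), it remains to see that every element of $Pin(T)$ is some $u_{L,F}$.

The set of forms $e^F\wedge\nu$ with $\nu$ decomposable contains $1$, and we claim that it is stable under multiplication by any vector $X$. If $X\llcorner\nu=0$, this is~(\ref{step}). Otherwise $\nu=\theta\wedge\nu'$ with $\nu'=X\llcorner\nu$ decomposable and $\theta(X)=1$. Writing $\xi=X-X\llcorner F$, we get
\[
X\cdot(e^F\wedge\nu)=e^F\wedge(\xi\wedge\theta-1)\wedge\nu'=-e^{F+\theta\wedge\xi}\wedge\nu'.
\]
Hence any $u\in Pin(T)$ has the form $e^{F'}\wedge\nu$ with $\nu\neq0$.

Let $L=\{Y\in T\,|\,Y\llcorner\nu=0\}$, oriented so that $\nu$ is a positive multiple of $\widehat{\star\varpi_L}$, and let $F=(F'+B)_{|L}$. The wedge product of a form with $\nu$ depends only on the restriction of that form to $L$. So $u_{L,F}$ is a positive multiple of $u$, and both have norm $1$.
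\end{prf}

\begin{ex}
Let $n=7$ or $8$. Then $\Delta$ is the complexification of a real Clifford module $\Delta_\R$, on which $q$ is real. Take a chiral unit spinor $\Psi\in\Delta_\R$ and put $\Psi_L=\mc A^{-1}(\Psi)$, $\Psi_R=i\Psi$. All coefficients of $[\Psi_L\otimes\Psi_R]$ are imaginary, so $\rho^{ev}=\rho^{od}=0$ and no pair is calibrated.

For $n\geq13$ even a change of phase does not help in general. The spinors $e^{it}w\cdot\Psi_R$, with $t\in\R$ and $w\in Pin(T)$, form a set of dimension at most $n(n-1)/2+1$. The chiral unit spinors form spheres of the larger dimension $2^{[(n+1)/2]}-1$. So for almost every $\Psi_L$, no pair is calibrated for any choice of the phase.
\end{ex}

For even $n$ and chiral spinors, $[\Psi_L\otimes\Psi_R]$ is even if $\mc A(\Psi_L)$ and $\Psi_R$ have the same chirality, and odd otherwise. We call this parity {\em admissible}. For odd $n$, both parities are admissible.

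\begin{cor}
Let $\Psi_L$ and $\Psi_R$ be chiral unit spinors. The forms $\rho^{ev,od}$ of admissible parity are calibrations in each of the following cases:
\begin{itemize}
\item $2\leq n\leq6$;
\item $n=7$ or $8$, and $\mc A(\Psi_L),\Psi_R\in\Delta_\R$ (generalised $G_2$-- and $Spin(7)$--structures);
\item $n=2m$, and $\Psi_L$, $\Psi_R$ are pure, that is, each is annihilated by an $m$--dimensional subspace of $T\otimes\mathbb{C}$ (generalised $SU(m)$--structures).
\end{itemize}
\end{cor}

\begin{prf}
In the three cases, $\mc A(\Psi_L)$ and $\Psi_R$ belong to the class of all, of real, or of pure spinors respectively. Each class is preserved by unit vectors. In the stated dimensions, $Spin(T)$ is known to act transitively on the unit spinors of the class with a given chirality; see~\cite{ha} and~\cite[I.8, IV.9, IV.10]{lm}. Take $w_0=1$ for even parity and $w_0=e_1$ for odd parity. By admissibility, $\mc A(\Psi_L)$ and $w_0\cdot\Psi_R$ lie in one $Spin(T)$--orbit, so Proposition~\ref{attain} applies.
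\end{prf}

\subsection{Calibrated submanifolds}\label{submanifolds}

Let $(M,g)$ be a Riemannian spin manifold with a closed $3$--form $H$. An isotropic pair is now an oriented submanifold $j:L\hookrightarrow M$ with $\mc F\in\Omega^2(L)$ such that $d\mc F+j^*H=0$. In~\cite{gw}, spinor fields of the $H$--twisted generalised tangent bundle are represented by differential forms, and the pairing and norm are then pointwise those of Section~\ref{setup} with $B=0$. Applying Theorem~\ref{main} in each tangent space gives the global statement.

\begin{cor}
For unit spinor fields $\Psi_L$ and $\Psi_R$ on $M$, the forms $\Re[\Psi_L\otimes\Psi_R]^{ev,od}$ satisfy the calibration inequality at every point. The one with the parity of $\dim L$ calibrates $(L,\mc F)$ if and only if $\mc A(\Psi_L)=\varpi_g\cdot u_{L,\mc F}\cdot\Psi_R$ along $L$.
\end{cor}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

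\bibitem{aps}
M.~Aganagic, C.~Popescu and J.~Schwarz:
{\em Gauge--invariant and gauge--fixed D--brane actions.}
Nucl. Phys. B {\bf 495}:99--126 (1997).

\bibitem{abm}
A.~Alekseev, H.~Bursztyn and E.~Meinrenken:
{\em Pure spinors on Lie groups.}
Ast\'erisque {\bf 327}:131--199 (2009).

\bibitem{bkop}
E.~Bergshoeff, R.~Kallosh, T.~Ort\'in and G.~Papadopoulos:
{\em $\kappa$--symmetry, supersymmetry and intersecting branes.}
Nucl. Phys. B {\bf 502}:149--169 (1997).

\bibitem{ch}
C.~Chevalley:
{\em The algebraic theory of spinors and Clifford algebras.}
Collected works vol.~{\bf 2}, Springer, Berlin (1996).

\bibitem{dh}
J.~Dadok and R.~Harvey:
{\em Calibrations and spinors.}
Acta Math. {\bf 170}:83--120 (1993).

\bibitem{gw}
F.~Gmeiner and F.~Witt:
{\em Calibrated cycles and T--duality,} math/0605710.

\bibitem{ha}
R.~Harvey:
{\em Spinors and calibrations.}
Academic Press, Boston (1990).

\bibitem{hl}
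R.~Harvey and H.~Lawson:
{\em Calibrated geometries.}
Acta Math. {\bf 148}:47--157 (1982).

\bibitem{has}
S.~Hassan:
{\em T--duality, space--time spinors and R-R fields in curved backgrounds.}
Nucl. Phys. B {\bf 568}:145--161 (2000).

\bibitem{hm}
J.~Helmstetter and A.~Micali:
{\em Quadratic mappings and Clifford algebras.}
Birkh\"auser, Basel (2008).

\bibitem{hi}
N.~Hitchin:
{\em Generalized Calabi--Yau manifolds.}
Quart. J. Math. {\bf 54}:281--308 (2003).

\bibitem{ks}
K.~Kamimura and J.~Sim\'on:
{\em T--duality covariance of superD--branes,} hep-th/0003211.

\bibitem{ky}
K.~Kawai and H.~Yamamoto:
{\em Mirror of volume functionals on manifolds with special holonomy,} arXiv:2103.13863.

\bibitem{ko}
P.~Koerber:
{\em Stable D--branes, calibrations and generalized Calabi--Yau geometry.}
JHEP {\bf 0508}:099 (2005).

\bibitem{lm}
H.~Lawson and M.-L.~Michelsohn:
{\em Spin geometry.}
Princeton University Press, Princeton (1989).

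\bibitem{ms}
L.~Martucci and P.~Smyth:
{\em Supersymmetric D--branes and calibrations on general $\mc N=1$ backgrounds.}
JHEP {\bf 0511}:048 (2005).

\bibitem{mp}
J.~McCammond and G.~Paolini:
{\em Factoring isometries of quadratic spaces into reflections,} arXiv:2103.02507.

\bibitem{wa}
G.~Wall:
{\em The structure of a unitary factor group.}
Publ. Math. IH\'ES {\bf 1} (1959).

\end{thebibliography}
\end{document}
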